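\documentclass[11pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sha}{\mathcal{A}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\Db}{\mathcal{D}b}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Cone}{\mathsf{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\car}{\mathrm{char}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
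\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Tempered solutions of $\shd$-modules:\\
micro-support and hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Kashiwara and Schapira, the characteristic variety of a
coherent $\shd$-module coincides with the micro-support of its tempered
holomorphic solutions. We give a direct proof, which uses neither
microlocalization nor microdifferential operators. The main point is that,
on the Dolbeault complex, a non-characteristic first order system is
homotopic to a symmetric hyperbolic one.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold and let $\shm$ be a coherent $\shd_X$-module.
Recall that the codirections in which the complex $Sol(\shm)$ of holomorphic
solutions fails to propagate are exactly the characteristic ones
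\cite{KS85,KS90}:
\begin{equation}\label{eq:classical}
SS(Sol(\shm))=\car(\shm).
\end{equation}
Solutions with tempered growth form a complex of ind-sheaves $Sol^t(\shm)$.
Kashiwara and Schapira defined the micro-support of such objects and proved
\cite[Theorem~6.1]{KS03} that
\begin{equation}\label{eq:main}
SS(Sol^t(\shm))=\car(\shm).
\end{equation}
This equality is used, for instance, in the recent proof of their regularity
conjecture by Ito and Sakamoto \cite{IS}.

The proof in \cite{KS03} is a short deduction from two substantial theories.
The inclusion $\subset$ uses a comparison theorem of Andronikof
\cite[Corollary~4.2.5]{An}, which requires tempered microlocalization and the
action of microdifferential operators on it. The inclusion $\supset$ is reduced
to the same inclusion in \eqref{eq:classical}, which requires the faithful
flatness of $\mathcal{E}^{\R}_X$ over $\mathcal{E}_X$ \cite{SKK}. Prelli's proof
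\cite{Pr}, which also covers Whitney functions, follows the same lines with the
microlocalization of subanalytic sheaves. Monteiro Fernandes \cite{MF} obtains
tempered propagation by the Cauchy--Kowalevski method when the growth
conditions bear on parameters, and points out that the necessary Cauchy theorem
is lacking on general subanalytic open sets.

In this paper we prove \eqref{eq:main}, for every coherent $\shm$, without these
theories and without assuming \eqref{eq:classical}.
\begin{itemize}
\item[(i)]
For the inclusion $\subset$, it is enough to treat a first order system
$P=\sum A_j\partial_{z_j}+A_0$ with $A_1=1$. On the Dolbeault complex, $P$ is
homotopic to an operator with principal part
$\sum(A_j\partial_{z_j}+A_j^*\partial_{\bar z_j})$. This operator is symmetric
hyperbolic, and its Green kernel inverts it on tempered distributions. No
growth estimate has to be made.
\item[(ii)]
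For the inclusion $\supset$, we test $\shm$ on the series
$\sum a_k(z,\zeta)(we^{\langle z,\zeta\rangle})^k$ and use the division of
convergent power series.
\end{itemize}
A reader who accepts \eqref{eq:classical}, as the earlier proofs do, needs only
Section~\ref{sec:hyp} and the case $d=0$ of Lemma~\ref{le:param}. The rest
removes that dependence too. The other results of \cite{KS03}, on contact
transformations and on regular holonomic modules, are neither used nor
reproved.

Several ideas are borrowed. Making an analytic system symmetric hyperbolic by
adding Cauchy--Riemann equations is Garabedian's method for the
Cauchy--Kowalevski theorem \cite{Ga}. What seems to be new is to read it as a
homotopy, so that it applies to the whole tempered cohomology. The reduction
from a general module to square systems follows Kashiwara's thesis (see
\cite[\S11.3]{KS90}). The plan of (ii), parameters followed by flatness, is that
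of \cite{KS85}, and our module $\shn$ is a discrete analogue of the space of
symbols of $\mathcal{E}^{\R}_X$ (see \cite{Ao}). Lemma~\ref{le:div} is a form of the
Grauert--Hironaka division theorem (see \cite{Gr,Ma}). Gaining a factor
$e^{-\delta k}$ by about $k$ small steps, as in Lemma~\ref{le:iter}, is a
familiar device of analytic microlocal analysis (see \cite{Sj}).

\section{Notations and review}

We collect here the standard results to be used. All questions being local, $X$
will be an open neighborhood of $0$ in $\C^n$. We identify $\pi\colon T^*X\to X$
with the real cotangent bundle by taking real parts. ``Conic'' means stable by
$\R^+$, and ``constructible'' means $\R$-constructible.

\medskip
\noindent
{\bf Sheaves.}
Let $\gamma\ni0$ be a closed convex proper cone in $\R^m$, and set
$\gamma^{\circ a}=\{\xi;\ \xi\le0\text{ on }\gamma\}$. The open sets $\Omega$ with
$\Omega+\gamma=\Omega$ form the $\gamma$-topology. By a {\em $\gamma$-sheaf} we
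mean the inverse image on $\R^m$ of a sheaf for this topology. We use the
following facts \cite[Propositions~3.5.3, 5.2.3 and 5.1.1]{KS90}.
\begin{itemize}
\item[(S1)]
A complex $G\in D^b(\C_{\R^m})$ satisfies
$SS(G)\subset\R^m\times\gamma^{\circ a}$ if and only if all $H^j(G)$ are
$\gamma$-sheaves. A section $s$ of a $\gamma$-sheaf on an open ball $B$ extends
uniquely to a section $s_B$ on $B+\gamma$.
\item[(S2)]
Let $F$ be a bounded complex of sheaves on an open set $W\ni x_0$. Let $\xi_0$ be
negative on $\gamma\setminus\{0\}$, let $\eps>0$, and set
$l(x)=\langle x-x_0,\xi_0\rangle+\eps$. Assume that for all $x$ near $x_0$ the
set $K=(x+\gamma)\cap\{l\ge0\}$ lies in $W$ and
$R\Gamma(K;F)\isoto R\Gamma(K\cap\{l=0\};F)$. Then $(x_0;\xi_0)\notin SS(F)$.
\end{itemize}

\noindent
{\bf $\shd$-modules.}
We refer to \cite{Ka03}. A coherent module $\shm$ locally has a resolution
\begin{equation}\label{eq:res}
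0\to\shd_X^{N_\ell}\to\cdots\to\shd_X^{N_0}\to\shm\to0 .
\end{equation}
The characteristic variety of $\shd_X/\mathcal{I}$ is the set of common zeros of
the principal symbols $\sigma(Q)$, $Q\in\mathcal{I}$. That of an extension is the
union of those of its two terms. Finally,
\begin{equation}\label{eq:dual}
\car(\shm)=\bigcup_j\car\bigl(\mathcal{E}xt^j_{\shd_X}(\shm,\shd_X)\bigr).
\end{equation}

\noindent
{\bf Tempered distributions.}
A distribution on an open set $V\subset\R^m$ is {\em tempered} if it extends to
$\R^m$. These form a space $\Db^t(V)$. For a constructible sheaf $H$, let $\T(H)$
be the space of morphisms $\varphi\colon H\to\Db$ such that $\varphi(s)$ is
tempered for each bounded subanalytic open set $V$ and each $s\in H(V)$.
Differential operators with smooth coefficients defined near $\supp H$ act on
$\T(H)$. By \cite[\S3]{Ka84}, the contravariant functor $\T$ is exact, and
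\begin{equation}\label{eq:T}
\T(\C_V)=\Db^t(V),\qquad \T(\C_Z)=\Gamma_Z(\R^m;\Db)
\end{equation}
for subanalytic sets $V$ open and $Z$ closed.

\medskip
\noindent
{\bf Ind-sheaves.}
The functor $\T$ defines the ind-sheaf $\Db^t$, whose Dolbeault complex is
$\sho^t_X$ \cite[Chapter~7]{KS01}. One sets
$Sol^t(\shm)=R\mathcal{I}hom_{\beta_X\shd_X}(\beta_X\shm,\sho_X^t)$. We only need
the following restatement of this definition. Let $\Lambda^\bullet$ be the
exterior algebra on $d\bar z_1,\dots,d\bar z_n$, and let $H$ be a constructible
sheaf with compact support in an open set on which \eqref{eq:res} exists. Then
\begin{equation}\label{eq:double}
\RHom(H,Sol^t(\shm))\simeq
\mathrm{Tot}\bigl(\T(H)^{N_\bullet}\otimes\Lambda^\bullet\bigr),
\end{equation}
the two differentials being given by \eqref{eq:res} and by $\bar\partial$. This
complex lies in degrees $0,\dots,\ell+n$.

\begin{definition}\label{def:ss}
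Let $F$ be a bounded complex of ind-sheaves with ind-constructible cohomology,
such as $Sol^t(\shm)$. A point $p\in T^*X$ is outside $SS(F)$ if it has a conic
open neighborhood $U$ such that $\RHom(G,F)=0$ whenever
$G\in D^b_{\R\text{-c}}(\C_X)$ has compact support in $\pi(U)$ and
$SS(G)\subset U\cup T^*_XX$.
\end{definition}

This is \cite[Definition~4.2]{KS03} in its form (5a), applied to all shifts of
$G$. We prove both inclusions for this one form, so the equivalence with the
other forms plays no part in the argument.

\medskip
\noindent
{\bf Hyperbolic systems.}
On $\R^m$ with coordinates $x=(t,x')$, consider
\begin{equation}\label{eq:L}
L=\partial_t+\sum_{j=1}^{m-1}M_j(x)\partial_{x'_j}+M_0(x),
\end{equation}
where the $M_j$ are smooth $N\times N$ matrices with compact support, Hermitian
for $j\ge1$. Set $\gamma_R=\{|x'|\le-Rt\}$. The backward Cauchy problem for the
transpose ${}^tL$ is well posed and has finite speed of propagation (Friedrichs
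\cite{Fr}; see also \cite[\S\S3 and 5]{Ba}). That is, there is a continuous
linear map $E\colon C_c^\infty(\R^m)^N\to C^\infty(\R^m)^N$ such that, for
$R\gg0$ and all $\theta$,
\begin{equation}\label{eq:green}
{}^tL\,E\theta=E\,{}^tL\theta=\theta,\qquad
\supp E\theta\subset\supp\theta+\gamma_R .
\end{equation}

\section{Hyperbolic systems and propagation}\label{sec:hyp}

\begin{lemma}\label{le:hyp}
Let $L$ and $\gamma=\gamma_R$ be as in \eqref{eq:L} and \eqref{eq:green}, and let
$H$ be a constructible $\gamma$-sheaf with compact support. Then $L$ is bijective
on $\T(H)^N$.
\end{lemma}

\begin{proof}
(i) Assume $L\varphi=0$, and let $s$ be a section of $H$ on a ball $B$. The
distribution $v=\varphi(s_B)$ on $B+\gamma$ satisfies $Lv=0$ and vanishes outside
$\supp H$. For $\theta\in C^\infty_c(B)^N$, the set $\supp v\cap\supp E\theta$ is
therefore compact in $B+\gamma$, and
$$
\langle v,\theta\rangle=\langle v,{}^tLE\theta\rangle
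=\langle Lv,E\theta\rangle=0 .
$$
Hence $\varphi(s)=0$, and $L$ is injective.

\medskip\noindent
(ii) Choose a subanalytic triangulation such that $H$ is constant on each open
simplex. Restriction to the simplices embeds $H$ in a finite sum of sheaves
$\C_Z$, with $Z$ a closed simplex. Since $\T$ is exact, $\T(H)^N$ is spanned by
the morphisms $s\mapsto\lambda(s)f$, where $\lambda\colon H\to\C_Z$ and
$f\in\Gamma_Z(\R^m;\Db)^N$. Let us show that such a morphism is in the image of
$L$.

Define a vector-valued distribution $u$ on $\R^m_x\times\R^m_y$ by
$$
\langle u,\theta\rangle=
\bigl\langle f,\ y\mapsto(E\theta(\cdot,y))(y)\bigr\rangle .
$$
By \eqref{eq:green}, we have $L_xu=\delta(x-y)f(y)$, and $u$ is supported by the
closed subanalytic set
$$
\tilde Z=\{(x,y);\ y\in Z\cap(x+\gamma)\}.
$$
Let $V$ be open and $s\in H(V)$. For $(x,y)\in\tilde Z$ with $x\in V$, choose a
ball $B$ with $x\in B\subset V$ and set $c_s(x,y)=\lambda(s_B)(y)$. By the
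uniqueness in (S1) this does not depend on $B$, and $c_s$ is locally constant on
$\tilde Z\cap(V\times\R^m)$. So $c_su$ is a well-defined distribution on
$V\times\R^m$, supported by $V\times Z$. As $Z$ is compact, we get a morphism
$\psi\colon H\to\Db^N$ by setting
$$
\psi(s)=\int c_su\,dy .
$$
Let $V$ be bounded and subanalytic, and let $B'\supset Z$ be an open ball. Since
$u\in\T(\C_{\tilde Z})^N$ by \eqref{eq:T}, the restriction of $c_su$ to
$V\times B'$ extends to $\R^{2m}$. Integrating an extension against a function
$\chi(y)\in C_c^\infty(B')$ equal to $1$ near $Z$, we extend $\psi(s)$ to $\R^m$.
Thus $\psi\in\T(H)^N$. Finally,
$L\psi(s)=\int c_s\,\delta(x-y)f(y)\,dy=\lambda(s)f$.
\end{proof}

Now write $z_j=x_j+iy_j$, and define $\gamma_R\subset\C^n$ with $t=x_1$. Consider
a system
\begin{equation}\label{eq:P}
P=\sum_{j=1}^nA_j(z)\partial_{z_j}+A_0(z),\qquad A_1=1,
\end{equation}
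where the $A_j$ are $N\times N$ matrices holomorphic near $0$. Set
$\shm_P=\shd_X^N/\shd_X^NP$. Since $\sigma(P)$ is the identity matrix at $dz_1$,
the operator $P$ gives a two-term resolution of $\shm_P$, and
$(0;dz_1)\notin\car(\shm_P)$.

\begin{lemma}\label{le:homotopy}
If $W$ is a small neighborhood of $0$ and $R\gg0$, then
$\RHom(H,Sol^t(\shm_P))=0$ for every constructible $\gamma_R$-sheaf $H$ with
compact support in $W$.
\end{lemma}

\begin{proof}
By \eqref{eq:double}, we must show that $P$ is a quasi-isomorphism of the complex
$(\T(H)^N\otimes\Lambda^\bullet,\bar\partial)$. Let $\iota_j$ be the contraction
with $\partial_{\bar z_j}$, let $A_j^*$ be the conjugate transpose of $A_j$, and
set
$$
h=\sum_{j=1}^nA_j^*\iota_j,\qquad L=P+\bar\partial h+h\bar\partial .
$$
Then $L$ is an endomorphism of this complex, homotopic to $P$. As
$\bar\partial\iota_j+\iota_j\bar\partial=\partial_{\bar z_j}$, the first order part
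of $L$ is
$$
\sum_{j=1}^n(A_j\partial_{z_j}+A_j^*\partial_{\bar z_j})
=\partial_{x_1}+\sum_{j=2}^n\Bigl(\frac{A_j+A_j^*}{2}\,\partial_{x_j}
+\frac{A_j-A_j^*}{2i}\,\partial_{y_j}\Bigr).
$$
These coefficients are Hermitian. Multiplying $L-\partial_{x_1}$ by a real
cut-off function equal to $1$ on $W$ does not change the action on
$\T(H)^N\otimes\Lambda^\bullet$, and gives a system \eqref{eq:L} of size $2^nN$.
By Lemma~\ref{le:hyp}, $L$ is an isomorphism of complexes. Hence $P$ is a
quasi-isomorphism.
\end{proof}

\begin{example}
The operator $P=\partial_{z_1}+i\partial_{z_2}$ is elliptic on $\R^2\subset\C^2$.
Here $L$ is the real vector field $\partial_{x_1}+\partial_{y_2}$, and one inverts
it by integrating along its trajectories.
\end{example}

\begin{proposition}\label{pr:upper}
For every coherent $\shm$, one has $SS(Sol^t(\shm))\subset\car(\shm)$.
\end{proposition}

\begin{proof}
Let $p\notin\car(\shm)$. If $p$ is in the zero-section, $\shm$ vanishes near
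$\pi(p)$. So we may assume $p=(0;dz_1)$.

\medskip\noindent
(i) Near $0$, $\shm$ is a quotient of some $\shm_P$. Indeed, take finitely many
generators. Each generator $u$ is killed by an operator of some order $e\ge1$ in
which $\partial_{z_1}^e$ has coefficient $1$. Hence, for $|\alpha|<e$, the section
$\partial_{z_1}\partial^\alpha u$ is an $\sho_X$-linear combination of the
$\partial^\beta u$ and the $\partial_{z_j}\partial^\beta u$ with $|\beta|<e$ and
$j\ge2$. In other words, all these $\partial^\alpha u$ together satisfy a system
\eqref{eq:P}.

\medskip\noindent
(ii) The kernel of $\shm_P\to\shm$ is again coherent and non-characteristic at
$p$. Starting from $\shm^{(0)}=\shm$, we thus get exact sequences
$$
0\to\shm^{(i+1)}\to\shm_{P_i}\to\shm^{(i)}\to0,\qquad 0\le i<r:=\ell+n+1 .
$$
Choose $W$ and $R$ such that Lemma~\ref{le:homotopy} holds for all the $P_i$, and
such that these sequences and finite free resolutions of $\shm$ and $\shm^{(r)}$
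exist on $W$. For $H$ as in that lemma,
$$
\RHom(H,Sol^t(\shm))\simeq\RHom(H,Sol^t(\shm^{(r)}))[-r].
$$
By \eqref{eq:double}, the left side lies in degrees $<r$ and the right side in
degrees $\ge r$. Both are therefore zero.

Take $U=W\times\mathrm{Int}\,\gamma_R^{\circ a}$. If $G$ is as in
Definition~\ref{def:ss}, this vanishing applies to each $H^j(G)$ by (S1). Hence
$\RHom(G,Sol^t(\shm))=0$.
\end{proof}

\section{Complements on power series}

In this section we construct a module which detects a given point
$p=(0;\xi_0)$ of the characteristic variety. Let $\shd_0$ be the stalk of $\shd_X$
at $0$, and let $\sho_p$ be the ring of convergent power series in
$x=(z,\zeta-\xi_0)$. Fix positive numbers $\omega_1,\dots,\omega_{2n}$, linearly
independent over $\Q$, and set
$$
\Bigl\|\sum f_\alpha x^\alpha\Bigr\|_\tau
=\sum|f_\alpha|\,e^{-\tau\langle\omega,\alpha\rangle}.
$$
For vectors we add the norms of the components. These norms are
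submultiplicative and non-increasing in $\tau$, and each germ has finite norm for
$\tau\gg0$.

\begin{lemma}\label{le:div}
Let $u\colon\sho_p^{r'}\to\sho_p^r$ be $\sho_p$-linear. For each $\tau_0\gg0$ there
is a constant $C$ such that, for any $\tau\in[\tau_0,\tau_0+1]$, any $f\in\im u$
may be written $f=ug$ with $\|g\|_\tau\le C\|f\|_\tau$.
\end{lemma}

\begin{proof}
Give the monomial $x^\alpha e_j$ of $\sho_p^r$ the weight
$\langle\omega,\alpha\rangle+\nu_j$, with real $\nu_j$ chosen so that all weights
are distinct. We may use these weights to define the norms on $\sho_p^r$, since
$\tau$ stays in a bounded interval. The initial term of a non-zero element is its
term of lowest weight. By Dickson's lemma, there are finitely many $h_i=ug_i$,
with initial terms the monomials $\mu_i$, such that the initial term of every
non-zero element of $\im u$ is a multiple of some $\mu_i$. For $\tau\gg0$ we have
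$\|h_i-\mu_i\|_\tau\le\frac12\|\mu_i\|_\tau$.

Let $\|f\|_\tau<\infty$. Sorting its terms, write $f=\sum q_i\mu_i+\rho$, where no
term of $\rho$ is a multiple of a $\mu_i$ and
$\sum\|q_i\|_\tau\|\mu_i\|_\tau+\|\rho\|_\tau=\|f\|_\tau$. Then
$f-\sum q_ih_i-\rho$ has norm at most $\frac12\|f\|_\tau$. Iterating and summing,
we get
$$
f=\sum q'_ih_i+\rho',\qquad\sum\|q'_i\|_\tau\|\mu_i\|_\tau\le2\|f\|_\tau,
$$
where no term of $\rho'$ is a multiple of a $\mu_i$. If $f\in\im u$, then
$\rho'\in\im u$, so $\rho'=0$. Take $g=\sum q_i'g_i$.
\end{proof}

Let $I$ be a right ideal of $\shd_0$. Choose a row $P=(P_1,\dots,P_r)$ of
generators, of orders $m_i$, whose symbols generate $\mathrm{gr}\,I$. Every
homogeneous relation between the $\sigma(P_i)$ then lifts to a relation between
the $P_i$. Lifting generators of these relations, we get a matrix $S=(S_{ij})$
and integers $l_j$ such that $PS=0$ and $S_{ij}$ has order at most $l_j-m_i$. Take
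the symbols of $S$ in these orders. As $\sho_p$ is flat over
$\mathrm{gr}\,\shd_0=\sho_{X,0}[\zeta]$, the sequence
\begin{equation}\label{eq:symb}
\sho_p^{r'}\xrightarrow{\sigma(S)}\sho_p^r\xrightarrow{\sigma(P)}\sho_p
\end{equation}
is exact. For $k\ge1$, set
$$
P^{(k)}=\bigl(k^{-m_i}P_i(z,\partial_z+k\zeta)\bigr),\qquad
S^{(k)}=\bigl(k^{m_i-l_j}S_{ij}(z,\partial_z+k\zeta)\bigr).
$$
Then $P^{(k)}S^{(k)}=0$. Moreover, $P^{(k)}-\sigma(P)$ and $S^{(k)}-\sigma(S)$ are
polynomials without constant term in $k^{-1}$ and $k^{-1}\partial_z$, whose
coefficients are matrices over $\sho_p$ independent of $k$.

\begin{lemma}\label{le:iter}
For each $\tau_0\gg0$ there are $C,\delta>0$ with the following property. Let
$k\ge1$, and assume that $a\in\sho_p^r$ and $f=P^{(k)}a$ have finite norms
$\|\cdot\|_{\tau_0}$. Then there is $b\in\sho_p^{r'}$ such that
\begin{align*}
\|b\|_{\tau_0+1}&\le Ck\,(\|f\|_{\tau_0}+\|a\|_{\tau_0}),\\
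\|a-S^{(k)}b\|_{\tau_0+1}&\le C\,(\|f\|_{\tau_0}+e^{-\delta k}\|a\|_{\tau_0}).
\end{align*}
\end{lemma}

\begin{proof}
Let $\kappa\ge1$, to be fixed below, and let $\eta=\kappa/k$. All indices of norms
lie in $[\tau_0,\tau_0+1]$, and the constants $C$, $C_1$ do not depend on
$k,\kappa,\tau,a$ until $\kappa$ is fixed. One checks on monomials that
$\|\partial_z^\beta g\|_{\tau+\eta}\le C_\beta\,\eta^{-|\beta|}\|g\|_\tau$. Since
$k^{-1}\le\kappa^{-1}$ when $\eta\le1$, it follows that
\begin{equation}\label{eq:small}
\|(P^{(k)}-\sigma(P))g\|_{\tau+\eta}\le C\kappa^{-1}\|g\|_\tau,
\end{equation}
and similarly for $S$.

Suppose $\|a\|_\tau<\infty$ and $\tau+2\eta\le\tau_0+1$. By Lemma~\ref{le:div},
there is $a'$ with $\sigma(P)a'=\sigma(P)a$ and
$\|a'\|_{\tau+\eta}\le C\|\sigma(P)a\|_{\tau+\eta}$. By \eqref{eq:symb} and the same
lemma, $a-a'=\sigma(S)b$ with $\|b\|_{\tau+\eta}\le C\|a\|_\tau$. Now
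$$
\sigma(P)a=f-(P^{(k)}-\sigma(P))a,\qquad
a-S^{(k)}b=a'-(S^{(k)}-\sigma(S))b,
$$
so that \eqref{eq:small} gives, with some $C_1\ge1$,
$$
\|a-S^{(k)}b\|_{\tau+2\eta}\le C_1\|f\|_{\tau_0}+C_1\kappa^{-1}\|a\|_\tau .
$$
Fix $\kappa=2C_1$. Replacing $a$ by $a-S^{(k)}b$ does not change $f$. Starting from
$\tau=\tau_0$, we may therefore perform this step $\lfloor k/(2\kappa)\rfloor$
times. After $\nu$ steps, the new element has norm at most
$2C_1\|f\|_{\tau_0}+2^{-\nu}\|a\|_{\tau_0}$ at the index $\tau_0+2\nu\eta$. The sum
of the successive $b$'s satisfies both estimates.
\end{proof}

Let $\sha$ be the space of sequences $(a_k)_{k\ge0}$ in $\sho_p$ such that, for some
$\tau$, all $\|a_k\|_\tau$ are finite and $\limsup\|a_k\|_\tau^{1/k}\le1$. Define
$\sha'\subset\sha$ by the strict inequality, and set
$$
\shn=\sha/\sha'.
$$
These are left $\shd_0$-modules for the action
$(Qa)_k=Q(z,\partial_z+k\zeta)a_k$. Changing finitely many terms does not change
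a class in $\shn$, and $(a_k)\mapsto(ka_k)$ is an automorphism of $\shn$.

\begin{proposition}\label{pr:flat}
Let $\shm_0$ be the stalk at $0$ of a coherent module $\shm$. If
$\RHom_{\shd_0}(\shm_0,\shn)=0$, then $p\notin\car(\shm)$.
\end{proposition}

\begin{proof}
Let $I$, $P$, $S$ be as above.

\medskip\noindent
(i) The module $\shn$ is flat. Indeed, if $a\in\sha^r$ and
$(P^{(k)}a_k)\in\sha'$, Lemma~\ref{le:iter} gives $b\in\sha^{r'}$ with
$(a_k-S^{(k)}b_k)\in(\sha')^r$. Powers of $k$ being invertible on $\shn$, the
sequence $\shn^{r'}\xrightarrow{S}\shn^r\xrightarrow{P}\shn$ is exact. Since
$PS=0$, the map $I\otimes_{\shd_0}\shn\to\shn$ is injective, and this holds for
every $I$.

\medskip\noindent
(ii) If $(\shd_0/I)\otimes_{\shd_0}\shn=0$, then $\sigma(P)(p)\ne0$. Indeed, there
is then $a\in\sha^r$ with $(P^{(k)}a_k-1)\in\sha'$. By Lemma~\ref{le:iter}, we may
assume that $\|a_k\|_{\tau_0+1}$ is bounded. Each derivative of $a_k$ at $p$ is
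then bounded in $k$. Evaluating at $p$ gives $\sigma(P)(p)\,a_k(p)=1+O(1/k)$.

\medskip\noindent
(iii) By (i) and \eqref{eq:res},
$$
\Ext^j_{\shd_0}(\shm_0,\shd_0)\otimes_{\shd_0}\shn\simeq
\Ext^j_{\shd_0}(\shm_0,\shn)=0 .
$$
By (i) again, each cyclic submodule $\shd_0/I$ of $\Ext^j_{\shd_0}(\shm_0,\shd_0)$
satisfies the hypothesis of (ii), hence is non-characteristic at $p$. The whole
module is a finite sum of such submodules, and we conclude by \eqref{eq:dual}.
\end{proof}

\section{Micro-support and characteristic variety}

We may assume that \eqref{eq:res} exists on $X$. For $Y=\C^d$, denote by $F_Y$ the
complex $\sho_{X\times Y}^{N_\bullet}$ of solutions of $\shm$ with holomorphic
parameters in $Y$. For $d=0$ it is $Sol(\shm)$.

\begin{lemma}\label{le:param}
If $p=(0;\xi_0)\notin SS(Sol^t(\shm))$, then $(p,q)\notin SS(F_Y)$ for all
$q\in T^*Y$.
\end{lemma}

\begin{proof}
Let $U$ be as in Definition~\ref{def:ss} and set $t=\Real\langle z,\xi_0\rangle$.
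Choose a neighborhood $W\subset\pi(U)$ of $0$ and a closed convex proper
semi-algebraic cone $\gamma$ such that $t<0$ on $\gamma\setminus\{0\}$ and
$W\times\gamma^{\circ a}\subset U\cup T^*_XX$. (If $\xi_0=0$, take
$\gamma=\{0\}$.) For $x\in X$ and $c<t(x)$, both close to $0$, the sets
$$
K=(x+\gamma)\cap\{t\ge c\},\qquad K'=K\cap\{t=c\}
$$
are compact and convex in $W$. By (S2) for the cone $\gamma\times\{0\}$, it is
enough to show that for all such $x,c$ and all $y_0\in Y$,
\begin{equation}\label{eq:KK}
R\Gamma(K\times\{y_0\};F_Y)\isoto R\Gamma(K'\times\{y_0\};F_Y).
\end{equation}

\noindent
(i) Assume $d=0$. The open sets
$$
V_\eps=(\{|z-x|<\eps\}+\gamma)\cap\{t>c-\eps\},\qquad
V'_\eps=V_\eps\cap\{t<c+\eps\}
$$
form bases of neighborhoods of $K$ and $K'$. The set $V_\eps\setminus V'_\eps$ is a
difference of two $\gamma$-open sets, so $\C_{V_\eps\setminus V'_\eps}$ is a
$\gamma$-sheaf. For small $\eps$, (S1) and Definition~\ref{def:ss} give
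$\RHom(\C_{V_\eps\setminus V'_\eps},Sol^t(\shm))=0$. By \eqref{eq:double}, the
restriction
$$
\mathrm{Tot}\bigl(\Db^t(V_\eps)^{N_\bullet}\otimes\Lambda^\bullet\bigr)\to
\mathrm{Tot}\bigl(\Db^t(V'_\eps)^{N_\bullet}\otimes\Lambda^\bullet\bigr)
$$
is thus a quasi-isomorphism. We have $\varinjlim\Db^t(V_\eps)=\Gamma(K;\Db)$, and
similarly for $K'$. Letting $\eps\to0$ and using the Dolbeault lemma, we get
\eqref{eq:KK}.

\medskip\noindent
(ii) Let $d$ be arbitrary. The sheaf $\sho$ is acyclic on compact convex sets, so
(i) says that the mapping cone $(\Cone^\bullet,\mathsf{d})$ of
$\sho_X(K)^{N_\bullet}\to\sho_X(K')^{N_\bullet}$ is exact. Each $\Cone^j$ is the
increasing union of Banach spaces $\Cone^j_\nu$ ($\nu\gg0$), formed by the bounded
holomorphic functions on the $1/\nu$-neighborhoods of $K$ and $K'$. The map
$\mathsf{d}\colon\Cone^j_\nu\to\Cone^{j+1}_{\nu+1}$ is continuous. Call a family
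bounded if it is bounded in one of these spaces.

The cocycles in $\Cone^j_\nu$ form a Banach space $\mathsf{Z}$. It is the union
over $\mu$ of the images of the Banach spaces
$\{(u,v)\in\Cone^{j-1}_\mu\times\mathsf{Z};\ \mathsf{d}u=v\}$. By Baire's theorem
and the open mapping theorem, one of these maps onto $\mathsf{Z}$. Hence a
bounded family of cocycles has a bounded family of primitives.

A holomorphic function near $K\times\{y_0\}$ is the same as a series
$\sum v_\alpha(y-y_0)^\alpha$ such that the family
$(\rho^{|\alpha|}v_\alpha)_\alpha$ is bounded for some $\rho>0$, and similarly for
$K'$. Solving coefficient by coefficient, we see that the cone of \eqref{eq:KK} is
exact.
\end{proof}

\begin{theorem}
Let $X$ be a complex manifold and let $\shm$ be a coherent $\shd_X$-module. Then
$SS(Sol^t(\shm))=\car(\shm)$.
\end{theorem}

\begin{proof}
(i) The inclusion $\subset$ is Proposition~\ref{pr:upper}.

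\medskip\noindent
(ii) Let $p=(0;\xi_0)\notin SS(Sol^t(\shm))$. Take $Y=\C^n_\zeta\times\C_w$ and
$s=we^{\langle z,\zeta\rangle}$, so that $(z,\zeta,s)$ is also a coordinate system
on $X\times Y$. Let $j$ be the embedding of the open set $\{|s|<1\}$, and let
$\Sigma$ be the compact disc $\{z=0,\ \zeta=\xi_0,\ |s|\le1\}$. On the boundary
circle of $\Sigma$, the covector
$$
d\log|s|=\Real\bigl(\langle dz,\xi_0\rangle+dw/w\bigr)
$$
has the form $(p,q)$. By Lemma~\ref{le:param} and the definition of the
micro-support of a sheaf, $R\Gamma_{\{|s|\ge1\}}F_Y$ vanishes at every point of
$\Sigma$. Therefore
$$
R\Gamma(\Sigma;F_Y)\isoto R\Gamma(\Sigma;Rj_*j^{-1}F_Y).
$$
In the coordinates $(z,\zeta,s)$, the disc $\Sigma$ has a basis of neighborhoods
which are polydiscs and which meet $\{|s|<1\}$ in polydiscs. Expand holomorphic
functions on them as $\sum a_k(z,\zeta)s^k$. By Cauchy's inequalities,
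$$
R\Gamma(\Sigma;\sho_{X\times Y})\simeq\sha',\qquad
R\Gamma(\Sigma;Rj_*j^{-1}\sho_{X\times Y})\simeq\sha .
$$
These isomorphisms are $\shd_0$-linear, since at fixed $\zeta$ and $w$ we have
$\partial_{z_i}(a_ks^k)=((\partial_{z_i}+k\zeta_i)a_k)s^k$. Thus
$(\sha')^{N_\bullet}\to\sha^{N_\bullet}$ is a quasi-isomorphism, that is,
$\RHom_{\shd_0}(\shm_0,\shn)=0$. By Proposition~\ref{pr:flat},
$p\notin\car(\shm)$.
\end{proof}

\end{document}
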